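\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norh}[1]{\|#1\|_{\dot H^{1/2}}}

\title[Boundary layers of dislocations at semi-coherent interfaces]{Logarithmic boundary layers and higher order $\Gamma$-limits for dislocations at semi-coherent interfaces}
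\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Peierls-Nabarro type model of Fanzon, Ponsiglione and Scala for edge dislocations on a semi-coherent interface of length $l$ with free ends. Their $\Gamma$-convergence theorem describes the energy up to $o(l)$. We expand the minimal energy up to $o(1/\log l)$, finding an explicit logarithmic term, a constant, and an oscillating term. We then compute the $\Gamma$-limit of the excess energy at every scale from $1$ to $o(l^2)$. Finally, we locate every dislocation of a minimizer up to a bounded error, and find the sharp rate at which the spacing approaches the periodic one. Except for one value of the misfit, minimizers drift logarithmically away from every periodic array.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section*{Introduction}

This paper concerns the effect of the ends of a semi-coherent interface on its misfit dislocations. We work with the model of Fanzon, Ponsiglione and Scala \cite{FPS}, in which the energy is
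\[
E^l(u)=\int_0^l\int_0^l\frac{|u(s)-u(t)|^2}{|s-t|^2}\,ds\,dt .
\]
The displacement $u$ has slope $-\Lambda$ on disjoint intervals of length $\delta$, the dislocation cores, and slope $\lambda$ elsewhere. After a change of units, the spacing that compensates the misfit is $1$, and the only parameter left is $\theta=\lambda/(\lambda+\Lambda)$.

The main theorem of \cite{FPS} says that $E^l/l$, as a function of $w=u(l\,\cdot)/\sqrt l$, $\Gamma$-converges to $c_\infty+\norh w^2$, for a constant $c_\infty>0$ defined as a limit. That paper also shows that the dislocations of minimizers become equidistributed. It leaves open their periodicity in the limit and the value of the minimal energy $m_l$, pointing to boundary effects as the obstacle.

Later work has settled the problem without boundary. De Luca, Ponsiglione and Spadaro \cite{DPS} proved that equispaced dislocations, which van der Merwe \cite{VDM} had assumed, are the only minimizers among periodic competitors. For equal slopes see the earlier paper \cite{GM}, and \cite{Mu} for local energies. As pointed out in \cite{DPS}, that analysis can be adapted to the model of \cite{FPS}; we therefore claim no novelty for the value of $c_\infty$. Further results in periodic settings are in \cite{DGP,PS,DPPS,CS}. To our knowledge, for the problem with free ends no term beyond $c_\infty l$ and no rate of convergence to periodicity were known.

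Our first result, Theorem \ref{thm:min}, is the expansion
\[
m_l=c_\infty l-A\log l+B+\frac{\pi^2}{3}\,\frac{\dist^2(l-2\beta\log l,\Sigma)}{\log l}+o\Big(\frac1{\log l}\Big),
\]
where
\[
\beta=-\frac{3}{\pi^2\theta^2}\int_0^\theta t\log(2\sin\pi t)\,dt,\qquad A=\frac{(1-\theta)^2+4\pi^2\beta^2}{3}.
\]
The constant $B$ and the discrete $1$-periodic set $\Sigma$ come from a boundary layer problem on the half-line.

Our main result, Theorem \ref{thm:gamma}, extends the $\Gamma$-convergence theorem of \cite{FPS} to all amplitudes $a_l$ with $a_l\to a\in(0,+\infty]$ and $a_l/l\to0$. As a function of $w=u(l\,\cdot)/a_l$, the excess energy $(E^l-m_l)/a_l^2$ $\Gamma$-converges to
\[
\norh{w-w_*/a}^2,\qquad w_*(z):=\beta\log\frac z{1-z}.
\]
The choice $a_l=\sqrt l$ gives back the theorem of \cite{FPS}. At the finest scale $a_l=1$ the profile $w_*$ appears, although it has infinite $H^{1/2}$ seminorm when $\beta\ne0$.

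Finally, Theorem \ref{thm:per} shows that a minimizer has $n=l-2\beta\log l+O(1)$ dislocations, and that the $i$-th spacing is $1+\beta(\frac1i+\frac1{n-i})$ up to smaller terms. Thus minimizers are locally periodic in the limit, everywhere away from the ends. However, unless $\beta=0$, which happens for a single value of $\theta$, they are at distance of order $\log l$ from every periodic array. All results hold for every $\theta\in(0,1)$, so the assumption $\Lambda\ge\lambda$ of \cite{FPS} is not needed. We have no closed formula for $B$ or $\Sigma$, and we prove only that there are finitely many optimal boundary layers, not that there is exactly one.

\section{Heuristic derivation and related models}

\subsection{The logarithmic profile}
The following formal argument explains the constants; it is not used in the proofs. Write $c_\infty=c(\theta)$. An equispaced array of density $\rho$ has energy $\rho\,c(\theta\rho)$ per unit length, once its mean strain is removed. Hence removing one dislocation saves the energy $\mu=(\theta c)'$. If $\Delta$ dislocations are missing, then $u(l)-u(0)\approx\Delta$. The cheapest way to produce this increment is a multiple of $\log\frac{x}{l-x}$, cut off at distance $1$ from the ends, and it costs $\pi^2\Delta^2/(3\log l)$. Optimizing gives $\Delta=2\beta\log l$ with $\beta=3\mu/(4\pi^2)$, and a gain $\frac{4\pi^2}3\beta^2\log l$. The other part of $A$ comes from cutting a periodic array to finite length.

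\subsection{Comparison with particle systems}
We reduce $E^l$ to the energy of a chain of particles which is convex in their positions, plus boundary terms which are not. Convexity in the positions is used on the circle in \cite[Section 4]{FPS}, and for the log-gas in \cite{SS,Le}. Boundary layers in dislocation pile-ups and repulsive chains are studied in \cite{GMPS,HHM}, and expansions by $\Gamma$-convergence in \cite{BT}. We also borrow the subdivision argument of \cite{FPS}, the first variation formula of \cite{DPS}, and Widman's hole-filling iteration \cite{Wi}.

\section{The mathematical model}

\subsection{Admissible configurations and their energy}
Let $\lambda,\Lambda,\delta>0$. A set of dislocations is a finite subset of $(-\frac\delta2,l+\frac\delta2)$ whose \emph{cores} $(x-\frac\delta2,x+\frac\delta2)$ are disjoint. It determines, up to a constant, a Lipschitz function $u$ on $(0,l)$ with $u'=-\Lambda$ in the cores and $u'=\lambda$ elsewhere. These functions form the class $\cU_l$. We write $E(u;I)$ for the energy on an interval $I$, and $m_l:=\min_{\cU_l}E^l$.

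Let $\theta:=\lambda/(\lambda+\Lambda)$ and $\gamma:=\delta/\theta$. Replacing $u$ by $u(\gamma\,\cdot)/(\lambda\gamma)$ divides lengths by $\gamma$ and energies by $(\lambda\gamma)^2$. So from now on
\[
\lambda=1,\qquad\delta=\theta,\qquad\Lambda=\theta^{-1}-1 .
\]
With $\beta$ and $A$ as in the Introduction, we set
\[
c_\infty:=-\frac4{\theta^2}\int_0^\theta(\theta-t)\log(2\sin\pi t)\,dt,\qquad \mu:=\frac{4\pi^2}3\beta,\qquad e(l):=c_\infty l-A\log(1+l).
\]
Constants $C$ depend on $\theta$ and on the parameters $K$, $Z$ fixed in each statement. The length $l$ is assumed to be large whenever needed.

A \emph{configuration} is a function $u\in\cU_l$ together with a choice of consecutive \emph{labelled} dislocations $x_1<\dots<x_n$, $n\ge2$, whose cores lie in $(0,l)$. We also allow the half-line, $l=n=\infty$. A configuration is \emph{standard} if, at each finite end, the unlabelled cores cover a part of $(0,l)$ of length in $[\theta,2\theta]$. If $u$ has at least four complete cores, labelling all of them but the first and the last gives a standard configuration. For finite $l$, the reflected configuration is $\check u(x):=-u(l-x)$, and the quantities associated with it carry a check. We set
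\[
\f_i:=x_i-i,\qquad y:=x_1-\tfrac\theta2 .
\]
For any sequence $f$ we write $f_{ij}:=f_j-f_i$, and when indices $i,j$ are present, $h$ stands for $|j-i|$. Note that $u(x_j)-u(x_i)=\f_{ij}\ge-(1-\theta)h$ for $i<j$.

Our starting point is an exact identity. Let
\begin{gather*}
\Phi(q):=q-1-\log q,\qquad \Psi(x,m):=(x+m)\log\frac xm-2(x-m),\\
\Xi(r):=(r-1)^2-2\Phi(r)-4\Psi(r,1).
\end{gather*}
Then $\Psi=\partial_x\Psi=0$ at $x=m$, and $\partial_x^2\Psi=(x-m)/x^2$. Also $\Xi(1)=\Xi'(1)=0$ and $\Xi''(r)=2(1-1/r)^2$. Hence $\Xi\ge0$, and $\Xi(r)=O((r-1)^4)$ near $1$.

\begin{lemma}\label{lem:id}
Let $u'=1-\rho$ on $(0,L)$, with $0\le\rho\in L^\infty$ and $\int\rho=n>0$. Let $X:(0,n)\to(0,L)$ be the generalized inverse of $x\mapsto\int_0^x\rho$. Then
\begin{multline*}
E(u;(0,L))=2\int_0^n\!\!\int_0^n\Phi\Big(\frac{X(m)-X(m')}{m-m'}\Big)dm\,dm'\\
+4\int_0^n\big[\Psi(X,m)+\Psi(L-X,n-m)\big]dm+n^2\,\Xi(L/n).
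\end{multline*}
\end{lemma}

\begin{proof}
By Fubini's theorem $E=\iint k(s,t)u'(s)u'(t)$, where $k$ is symmetric and $k(s,t)=2\log\frac{t(L-s)}{L(t-s)}$ for $s<t$. Moreover $\int_0^Lk(s,t)\,dt=-2s\log\frac sL-2(L-s)\log\frac{L-s}L$. Since $X$ maps $dm$ to $\rho\,dx$, up to a function of $(L,n)$ the energy equals
\[
4\int_0^n\big[(X+m)\log X+(L-X+n-m)\log(L-X)\big]dm-2\iint\log|X(m)-X(m')|.
\]
The same is true of the right-hand side of the claim, because
\[
\iint\frac{X(m)-X(m')}{m-m'}\,dm\,dm'=2\int_0^nX(m)\log\frac m{n-m}\,dm .
\]
For $X(m)=Lm/n$ both sides equal $(L-n)^2$. Hence they always agree.
\end{proof}

Let $\EE$ denote the average in $\zeta\in(-1,1)$ with density $1-|\zeta|$. For integers $h\ge1$ set
\[
\omega_h(s):=4\,\EE\,\Phi\Big(1+\frac s{h+\theta\zeta}\Big),\qquad
\kappa_h:=\omega_h''(0)=-\frac4{\theta^2}\log\Big(1-\frac{\theta^2}{h^2}\Big)=\frac4{h^2}+O(h^{-4}).
\]
Suppose $|\bar s|\le\frac{1-\theta}2h$ and $\bar s+s\ge-(1-\theta)h$. Then $\omega_h'(\bar s+s)-\omega_h'(\bar s)=4\EE\frac s{r(r+s)}$, where $r=h+\bar s+\theta\zeta$ is comparable to $h$. Since $r+s\ge\theta(h+\zeta)$ and $\EE(h+\zeta)^{-1}\le2/h$, we get
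\begin{equation}\label{omega}
\frac1{Ch(h+|s|)}\le\frac{\omega_h'(\bar s+s)-\omega_h'(\bar s)}s\le\frac C{h^2},\qquad|\omega_h'(s)-\kappa_hs|\le\frac{Cs^2}{h^3},
\end{equation}
the latter for $s\ge-(1-\theta)h$. Moreover, uniformly in $h$,
\begin{equation}\label{quad}
\omega_h''(s)=(1+o(1))\kappa_h\qquad\text{as }s/h\to0 .
\end{equation}
Let $t_h:=4\EE[\frac1{h+\zeta}-\frac1{h+\theta\zeta}]=O(h^{-3})$ and $\sigma_i:=\sum_{h\ge i}t_h$. For $i\ge2$ and $s\ge-(1-\theta)(i-1)$ let
\[
p_i(s):=4\int_0^1\Psi(i-1+s+\theta t,\,i-1+t)\,dt-\sigma_is .
\]
Here $\Psi(x,m)$ is evaluated where $x\ge\theta m$, and it has the sign of $x-m$. Writing $s_-$ for the negative part of $s$, we thus have
\begin{equation}\label{pi}
-C\frac{1+|s|+s_-^3}{i^2}\le p_i(s)\le C\frac{(1+|s|)^3}{i^2},\qquad|p_i'(s)|\le C\frac{(1+|s|)^2}{i^2}.
\end{equation}
We define the chain energy and the boundary energy by
\begin{gather*}
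\cH_n(\f):=\sum_{i<j}\omega_h(\f_{ij})-\mu\f_{1n},\qquad
\cB(u):=Y(u)-c_\infty y+\sum_{i=2}^np_i(\f_{1i}),\\
Y(u):=2\int_0^y\int_s^l\frac{|u(t)-u(s)|^2}{(t-s)^2}\,dt\,ds .
\end{gather*}

\begin{proposition}\label{prop:chain}
There is a constant $c_1$ such that every configuration with $l<\infty$ satisfies
\begin{equation}\label{chain}
E^l(u)=c_\infty l-\frac{(1-\theta)^2}3\log n+\cH_n(\f)+\cB(u)+\cB(\check u)+c_1+\varrho(u).
\end{equation}
The remainder $\varrho(u)$ does not depend on $x_2,\dots,x_{n-1}$. With $\Delta:=\f_{1n}$,
\[
\varrho(u)=n^2\,\Xi\Big(1+\frac{\Delta-1+\theta}n\Big)+O\Big(\frac{1+|\Delta|}n+\frac{y\check y(1+y+\check y+|\Delta|)^2}{n^2}\Big).
\]
\end{proposition}

\begin{proof}
We have $E^l(u)=E(u;(y,l-\check y))+Y(u)+Y(\check u)$, minus the interaction between $(0,y)$ and $(l-\check y,l)$, which we put in $\varrho$. Apply Lemma \ref{lem:id} on $(y,l-\check y)$. There $L=n-1+\theta+\Delta$ and $X(i-1+t)=i-1+\f_{1i}+\theta t$ for $0<t<1$. The double integral term becomes
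\[
2n\Phi(\theta)+\sum_{i<j}\big[f_h+t_h\f_{ij}+\omega_h(\f_{ij})\big],\qquad f_h:=4\EE\,\Phi\Big(\frac{h+\theta\zeta}{h+\zeta}\Big)=\frac{(1-\theta)^2}{3h^2}+O(h^{-3}).
\]
Note that $\EE[\zeta\cot\pi\zeta]=\EE\log|2\sin\pi\zeta|=0$. The product formula for the sine and the partial fraction expansion of the cotangent therefore give
\begin{gather*}
2\Phi(\theta)+\sum_{h\ge1}f_h=2\EE\sum_{h\in\Z}\Phi\Big(\frac{h+\theta\zeta}{h+\zeta}\Big)=-2\EE\log|2\sin\pi\theta\zeta|=c_\infty>0,\\
\sum_{i\ge1}\sigma_i=\sum_{h\ge1}ht_h=2\EE[\pi\theta\zeta\cot\pi\theta\zeta]=-\theta\frac{dc_\infty}{d\theta}=c_\infty-\mu .
\end{gather*}
Consequently
\begin{gather*}
2n\Phi(\theta)+\sum_{h<n}(n-h)f_h=c_\infty n-\frac{(1-\theta)^2}3\log n+\text{const}+O(1/n),\\
\sum_{i<j}t_h\f_{ij}=\sum_{i=1}^n\sigma_i(\f_{n+1-i}-\f_i)=\big(c_\infty-\mu+O(1/n)\big)\Delta-\sum_{i=1}^n\sigma_i(\f_{1i}+\check\f_{1i}).
\end{gather*}
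It remains to add the terms with $\Psi$ and to use $n+\Delta=l-y-\check y+1-\theta$.
\end{proof}

\subsection{Expansion around the logarithmic profile}
Fix $k_0\ge1+4|\beta|/(1-\theta)$, and set
\[
N:=n+1+2k_0,\qquad\xi(x):=\log\frac{N(x+k_0)}{N-x-k_0},\qquad\xi_i:=\xi(i),\qquad d_i:=\min\{i,n+1-i\}.
\]
For $n=\infty$ this means $\xi_i=\log(i+k_0)$ and $d_i=i$. For $i<j$ we have $|\beta|\xi_{ij}\le\frac{1-\theta}2h$ and
\begin{equation}\label{xi}
0<\xi_{ij}\le C\min\big\{h(d_i^{-1}+d_j^{-1}),\ \log(1+h)\big\}.
\end{equation}
For $|t|\le|\beta|$ and an interval of indices $I$, omitted when $I=[1,n]$, define
\begin{gather*}
T_k(t):=\sum_{i\le k<j}\omega_h'(t\xi_{ij})-\frac{4\pi^2}3t,\qquad T_k:=T_k(\beta),\qquad\Theta_k:=\sum_{i\le k<j}\kappa_h\xi_{ij},\\
\langle f,g\rangle_I:=\sum_{i<j\text{ in }I}\kappa_hf_{ij}g_{ij},\qquad(\cA_nf)_i:=\sum_{1\le j\le n,\ j\ne i}\kappa_h(f_i-f_j).
\end{gather*}

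\begin{lemma}\label{lem:log}
The following estimates hold.
\begin{itemize}
\item[(i)] $|T_k(t)|+|\Theta_k-\frac{4\pi^2}3|\le Cd_k^{-3/4}$. In particular $\langle\xi,\xi\rangle=\frac{8\pi^2}3\log n+O(1)$.
\item[(ii)] For $k\le n/4$, $T_k(t)$ differs from its value for $n=\infty$ by at most $Ck\log n/n$.
\item[(iii)] $\cH_n(\beta\xi)=-\frac{4\pi^2}3\beta^2\log n+c_2+O(n^{-1/4})$ for a constant $c_2$.
\item[(iv)] $|(\cA_n\xi)_i|+\sum_{j\ne i}\xi_{ij}^2h^{-3}\le Cd_i^{-7/4}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $n<\infty$; the bounds for $n=\infty$ follow in the limit. By $d_k^{3/4}\le d_i^{3/4}+|i-k|^{3/4}$ and H\"older's inequality,
\begin{equation}\label{sum}
\sum_{i\le k<j}\Big(\frac1{d_i}+\frac1{d_j}\Big)\frac{\log(1+h)}{h^2}\le C\sum_i\frac{\log(2+|i-k|)}{d_i(1+|i-k|)}\le Cd_k^{-3/4}.
\end{equation}
Let $F(x,x'):=(\xi(x')-\xi(x))/(x'-x)^2$. By \eqref{omega}, \eqref{xi} and \eqref{sum}, it is enough to prove that $\sum_{i\le k<j}F(i,j)=\frac{\pi^2}3+O(d_k^{-3/4})$. In the variables $\xi(x)$, $\xi(x')$, the measure $dx\,dx'/(x'-x)^2$ has density $1/(4\sinh^2(z/2))$, where $z=\xi(x')-\xi(x)$. Hence
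\[
\int_{-k_0}^{k+1/2}\int_{k+1/2}^{N-k_0}F\,dx'\,dx=\int_0^\infty\frac{z^2\,dz}{4\sinh^2(z/2)}=\frac{\pi^2}3,\qquad\mathrm{p.v.}\int_{-k_0}^{N-k_0}F(x,x')\,dx'=0 .
\]
On the unit square centered at $(i,j)$, with $h\ge2$, we have $|\nabla F|\le C(d_i^{-1}+d_j^{-1})h^{-2}$. So \eqref{sum} bounds the quadrature error on these squares. The square centered at $(k,k+1)$ contributes $O(1/d_k)$ both to the sum and to the integral. The strips $x<\frac12$ and $x'>n+\frac12$ contribute $O(\log(1+d_k)/d_k)$ to the integral. This proves the bounds. Finally, $\langle\xi,\xi\rangle=\sum_k\xi_{k,k+1}\Theta_k$.

(ii) For $j\le n/2$, the two values of $\xi_{ij}$ differ by $O(h/n)$, so the corresponding terms differ by $O(1/(hn))$. The terms with $j>n/2$ are $O(h^{-2}\log h)$.

(iii) Differentiating $t\mapsto\cH_n(t\xi)$ gives
\[
\cH_n(\beta\xi)=-\frac{2\pi^2}3\beta^2\xi_{1n}+\int_0^\beta\sum_k\xi_{k,k+1}T_k(t)\,dt,\qquad\xi_{1n}=2\log\frac{n+k_0}{1+k_0}.
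\]
The summand is symmetric under $k\mapsto n-k$. Using (i) for $d_k>\sqrt n$ and (ii) for $k\le\sqrt n$, the sum equals twice the corresponding series for $n=\infty$, up to $O(n^{-3/8})$.

(iv) We may assume $d:=d_i\ge4$. The bound for the second term follows from \eqref{xi}, splitting at $h=d/2$. For the first, replace $\kappa_h$ by $4h^{-2}$; pairing $j=i\pm h$ for $h\le d/2$ shows that the error is $O(d^{-2})$. Now compare $\sum_{j\ne i}F(i,j)$ with the vanishing principal value above. On $|x'-i|\le\lfloor d/2\rfloor+\frac12$ we subtract the odd function $\xi'(i)/(x'-i)$. What remains is $O(d^{-2})$ with derivative $O(d^{-3})$, so the error there is $O(d^{-2})$. Elsewhere in $[\frac12,n+\frac12]$, the error is at most the variation of $F(i,\cdot)$, which is $O(d^{-2}\log d)$. The two remaining end intervals also contribute $O(d^{-2}\log d)$.
\end{proof}

We measure the deviation from the logarithmic profile by
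\begin{gather*}
V_i:=\f_i-\beta\xi_i,\qquad v_k:=V_{k+1}-V_k,\qquad\cD_I(u):=\sum_{i<j\text{ in }I}D_{ij}(V_{ij}),\\
D_{ij}(s):=\omega_h(\beta\xi_{ij}+s)-\omega_h(\beta\xi_{ij})-\omega_h'(\beta\xi_{ij})s .
\end{gather*}
By \eqref{omega}, and since $\xi_i+\xi_{n+1-i}=2\log N$,
\begin{gather}
\frac{V_{ij}^2}{Ch(h+|V_{ij}|)}\le D_{ij}(V_{ij})\le C\frac{V_{ij}^2}{h^2},\label{D}\\
V_{n+1-i}+\check V_i=l-n-1-2\beta\log N.\label{match}
\end{gather}
We have $\cH_n(\f)=\cH_n(\beta\xi)+\sum T_kv_k+\cD(u)$. So, with $2c_0:=c_1+c_2$, formula \eqref{chain} becomes
\begin{equation}\label{split}
E^l(u)=c_\infty l-A\log n+\cD(u)+\sum_kT_kv_k+\cB(u)+\cB(\check u)+2c_0+\varrho(u)+\e_n,
\end{equation}
where $\e_n=O(n^{-1/4})$ depends only on $n$.

\begin{lemma}\label{lem:osc}
Let $V_I$ be the mean of $V$ on an interval of indices $I$, and let $i<j$. Then
\begin{gather}
\frac1{|I|}\sum_{k\in I}|V_k-V_I|\le C\big(\sqrt{\cD_I}+\cD_I\big),\label{bmo}\\
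|V_{ij}|\le C\Big(\sqrt{\cD_{[i,j]}\log(1+h)}+\cD_{[i,j]}\Big),\label{osc}\\
V_{ij}\ge-C\big(1+\sqrt\cD\big)\sqrt{\log(1+h)}.\label{oneside}
\end{gather}
\end{lemma}

\begin{proof}
Let $I,I'$ have at least $r$ elements each and lie in an interval of length $Cr$. Let $D$ be the part of $\cD$ coming from pairs in $I\times I'$. By \eqref{D} and Jensen's inequality for $t^2/(1+t)$, the mean of $|V_{kk'}|$ over $I\times I'$ is at most $C(\sqrt D+D/r)$. Taking $I'=I$ gives \eqref{bmo}.

Now let $2r\le h+1$. Starting from each end of $[i,j]$, place consecutive blocks of $r,2r,4r,\dots$ indices, and stop before the two families overlap. This gives $O(\log(1+h))$ disjoint blocks, and the previous estimate applies to any two successive ones. By the Cauchy-Schwarz inequality, the means of $V$ on the first and the last block differ by at most $C(\sqrt{\cD_{[i,j]}\log(1+h)}+\cD_{[i,j]}/r)$. The choice $r=1$ gives \eqref{osc}.

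For \eqref{oneside} take $r=1+\lfloor\sqrt\cD\rfloor$. Since $v_k\ge-2$, $V_{ij}$ is at least the difference of these two means minus $4r$. If $2r>h+1$, then directly $V_{ij}\ge-4r$.
\end{proof}

A configuration is \emph{$K$-regular} if $\cD\le K$, $y\le K$ and, when $l<\infty$, $\check y\le K$. In this case \eqref{osc} and \eqref{D} give
\begin{equation}\label{reg}
|\f_{ij}|\le C\log(1+h),\qquad|u(s)-u(t)|\le C\log(1+|s-t|),\qquad D_{ij}(V_{ij})\ge\frac{V_{ij}^2}{Ch^2},
\end{equation}
and $|l-n|\le C\log n$ when $l<\infty$.

\section{Asymptotic behavior of the minimal energy}

For configurations on the half-line with $\cD<\infty$, we define the \emph{boundary layer energy}
\[
\cG(u):=\cD(u)+\cL(u),\qquad\cL(u):=\sum_{k\ge1}T_kv_k+\cB(u)+c_0 .
\]
The series and the integral in $\cL$ converge absolutely, by \eqref{pi}, \eqref{reg} and Lemma \ref{lem:log}. Let $B:=2\inf\cG$, and let $\cM$ be the set of standard configurations with $\cG=B/2$.

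\begin{theorem}\label{thm:min}
The set $\cM$ is nonempty and finite, and $s(u):=\lim_{i\to\infty}V_i$ exists for each $u\in\cM$. Let $\Sigma:=\{s(u^-)+s(u^+):u^\pm\in\cM\}+\Z$. Then, as $l\to+\infty$,
\begin{equation}\label{exp}
m_l=c_\infty l-A\log l+B+\frac{\pi^2}{3}\,\frac{\dist^2(l-2\beta\log l,\Sigma)}{\log l}+o\Big(\frac1{\log l}\Big).
\end{equation}
\end{theorem}

\subsection{A priori estimates}
The difficulty in \eqref{split} is that the cubic terms $p_i$ can be negative. We control them by removing a part of the interface at each end. Call $u\in\cU_l$ \emph{$K$-tame} if $E(u;(0,r))$ and $E(u;(l-r,l))$ are at most $K(1+r)$ for all $r\le l$.

\begin{proposition}\label{prop:apriori}
The following statements hold.
\begin{itemize}
\item[(i)] If $u$ is $K$-tame and $l\ge l_0(K)$, then $u$ has a standard labelling. For each such labelling, $y,\check y\le C$ and $E^l(u)\ge e(l)+(1-\e)\cD(u)-C_\e$ for all $\e>0$.
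\item[(ii)] For every $u\in\cU_l$ there is an interval $I\subset[0,l]$ on which $u$ is $(c_\infty+1)$-tame and such that $E^l(u)-e(l)\ge E(u;I)-e(|I|)+l-|I|$.
\item[(iii)] $m_l\ge e(l)-C$ for all $l$. For every $Z$ there is $K$ such that, for large $l$, each $u$ with $E^l(u)\le e(l)+Z$ has standard labellings, and all of them are $K$-regular.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The means of $u$ on an interval $J$ and on one of its halves differ by at most $2\sqrt{E(u;J)}$. Halve $(0,r)$ repeatedly towards each endpoint, and use the Lipschitz bound at unit scale. This gives $|u(r)-u(0)|\le C(1+r)^{2/3}$. In particular there are $l+O(l^{2/3})$ complete cores. For a standard labelling $|u(x_i)-u(0)-\f_i|\le2$, and so
\begin{equation}\label{tame}
|\f_i|+|\check\f_i|\le Ci^{2/3}.
\end{equation}
Thus $y,\check y\le C$ and $\varrho\ge-C$ in \eqref{split}, while $Y\ge0$.

Fix a large $R$. We estimate $p_i$ by \eqref{pi} and \eqref{tame}, except that for $i>R$ we bound two of the three factors in $(\f_{1i})_-^3$ by \eqref{oneside} and \eqref{xi}. We obtain
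\[
\sum_ip_i(\f_{1i})\ge-C_R-C(1+\cD)\sum_{i>R}i^{-4/3}\log^2i,
\]
and the same for $\check u$. Similarly, $|v_k|\le C_R$ for $d_k\le R$, by \eqref{tame}. For the other $k$ we use \eqref{osc} with $h=1$ and Lemma \ref{lem:log}(i). This gives $|\sum T_kv_k|\le C_R+CR^{-1/4}(1+\cD)$. Choosing $R$ in terms of $\e$ proves (i).

(ii) Let $I$ minimize $E(u;I)-e(|I|)-|I|$ among closed, possibly degenerate, subintervals. If $J$ is an end portion of $I$, then
\[
E(u;J)\le E(u;I)-E(u;I\setminus J)\le(c_\infty+1)|J|.
\]
The inequality in (ii) is the comparison of $I$ with $[0,l]$.

(iii) The first claim follows from (i) and (ii), since $e$ is bounded on $[0,l_0]$. If $E^l(u)\le e(l)+Z$, then $E(u;(0,r))\le E^l(u)-m_{l-r}\le Z+C+c_\infty r$, and likewise at the other end. So (i) applies.
\end{proof}

\subsection{Cutting and gluing}
Two configurations \emph{agree up to $R$} if they have the same slopes and the same labels on $(0,x_R)$. We define the nonincreasing quantities
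\[
\tau_R(u):=\cD(u)-\cD_{[1,R]}(u)-\cD_{[1,R]}(\check u)\qquad(R\le n/2),
\]
where the last term is omitted on the half-line.

\begin{lemma}\label{lem:cut}
Let $u$ be $K$-regular, and let $R\le n^{1/4}$.
\begin{itemize}
\item[(i)] Let $l<\infty$, and let $u^-,u^+$ be $K$-regular configurations on the half-line which agree up to $R$ with $u,\check u$ respectively. Then
\[
\big|E^l(u)-e(l)-\cD(u)-\cL(u^-)-\cL(u^+)\big|+\big|\cD_{[1,R]}(u)-\cD_{[1,R]}(u^-)\big|\le CR^{-1/4}.
\]
\item[(ii)] If $2R\le n^{1/4}$, there is a $C$-regular configuration $u^R$ on the half-line which agrees with $u$ up to $R$, has $V_i$ constant for $i\ge2R$, and satisfies
\begin{equation}\label{cut}
\tau_{2R}-C(\tau_R-\tau_{2R})-CR^{-1/4}\le
\begin{cases}E^l(u)-e(l)-\cG(u^R)-\cG(\check u^R)&\text{if }l<\infty,\\ \cG(u)-\cG(u^R)&\text{if }l=\infty.\end{cases}
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) For a $K$-regular configuration, finite or not, we have
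\begin{equation}\label{tails}
\sum_{d_k\ge R}|T_kv_k|+\sum_{i>R}|p_i(\f_{1i})|+\int_0^y\int_{x_R}^l\frac{|u(t)-u(s)|^2}{(t-s)^2}\,dt\,ds\le CR^{-1/4}.
\end{equation}
The other terms of $\cB(u)$ and $\cB(u^-)$ coincide. For $i<j\le R$, the values of $\xi_{ij}$ and $V_{ij}$ for $u$ and for $u^-$ differ by $O(h/n)$. By Lemma \ref{lem:log}(ii) and \eqref{omega}, the sums $\sum_{k<R}T_kv_k$ and $\cD_{[1,R]}$ therefore differ by $O(R^2\log n/n)$. Finally, $\varrho(u)$, $\e_n$ and $\log\frac n{1+l}$ are $O(n^{-1/4})$, so we conclude by \eqref{split}.

(ii) Let $\eta_p:=\sum_{i<p}V_{ip}^2/(p-i)$. By \eqref{reg}, there is $p\in(R,2R]$ with
\[
\eta_p\le\frac1R\sum_{R<j\le2R}\eta_j\le2\sum_{R<j\le2R}\ \sum_{i<j}\frac{V_{ij}^2}{h^2}\le C\big(\cD_{[1,2R]}-\cD_{[1,R]}\big).
\]
Let $u^R$ agree with $u$ up to $p$, and let its sequence $V$ be constant from $p$ on. It is admissible by the choice of $k_0$. By \eqref{D} and the comparison made in (i),
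\[
\cD(u^R)\le\cD_{[1,2R]}(u)+C\eta_p+CR^{-1/4}.
\]
Now use (i) if $l<\infty$, and \eqref{tails} if $l=\infty$.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $R=R(l)\to\infty$ be bounded by a power of $\log l$. Let $u^\pm$ be $K$-regular configurations on the half-line, possibly depending on $l$, with $V^\pm_i=s^\pm$ for $i\ge R$. Then there is a configuration $u$ on $(0,l)$ such that $u,\check u$ agree with $u^-,u^+$ up to $R^2$, and
\[
E^l(u)\le e(l)+\cG(u^-)+\cG(u^+)+\frac{\pi^2}3\,\frac{\dist^2(l-2\beta\log l-s^--s^+,\Z)+o(1)}{\log l}+CR^{-1/4}.
\]
\end{lemma}

\begin{proof}
Let $n$ be an integer nearest to $l-1-2\beta\log l-s^--s^+$; note that $|s^\pm|\le C\sqrt{\log R}$. Copy $u^-$ and $u^+$ at the two ends, up to the index $R^2$. Between $R^2$ and $n+1-R^2$, let $V_i$ be an affine function of $\xi_i$. By \eqref{match}, the modulus of $\sigma:=V_{n+1-R^2}-V_{R^2}$ is the distance in the statement, up to $o(1)$. The slope of the affine function is $\sigma/((2+o(1))\log l)$, so $u$ is admissible.

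On $I:=[R,n+1-R]$, the sequence $V$ equals a constant plus this slope times a truncation of $\xi$, up to errors $O(R^2/n)$ at no more than $2R^2$ indices. By \eqref{quad} and Lemma \ref{lem:log}(i),
\[
\cD_I(u)=\big(\tfrac12+o(1)\big)\langle V,V\rangle_I\le\frac{\pi^2\sigma^2+o(1)}{3\log l}.
\]
Since $|V_{ij}|\le C\sqrt{\log R}$ for all $i,j$, the pairs with $i<R$ and $j>R^2$, and their mirror images, contribute $O(\log R/R)$ to $\cD(u)$. Every other pair lies in $I$ or among the first or the last $R^2$ indices. Hence $u$ is $C$-regular, and Lemma \ref{lem:cut}(i), applied with $R^2$, concludes the proof.
\end{proof}

We say that configurations \emph{converge} to a configuration on the half-line if $u-u(0)$ converges locally uniformly and each $x_i$ converges. Every sequence of $K$-regular configurations with $l=\infty$ or $l\to\infty$ has a convergent subsequence. The limit is $K$-regular by Fatou's lemma, and it is standard if the sequence is. On $K$-regular configurations of the half-line, $\cD$ is lower semicontinuous, and $\cL$ is continuous by \eqref{tails}.

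\begin{proposition}\label{prop:key}
The constant $B$ is finite and $m_l-e(l)\to B$. For each $K$ there is $\alpha\in(0,\frac14)$ such that every $K$-regular configuration with $l<\infty$ satisfies
\begin{equation}\label{key}
E^l(u)\ge e(l)+B+\tau_R(u)-CR^{-\alpha}\qquad\text{for }R\le n^{1/4}.
\end{equation}
Every limit of standard minimizers of $E^l$, as $l\to\infty$, belongs to $\cM$. The set $\cM$ is compact, and there is $K_0$ such that its elements are $K_0$-regular and satisfy $\tau_R\le CR^{-\alpha}$.
\end{proposition}

\begin{proof}
Let $u$ be a configuration on the half-line with $\cD(u)<\infty$. By \eqref{cut},
\begin{equation}\label{GR}
\cG(u^R)\le\cG(u)+C\tau_R(u)+CR^{-1/4},
\end{equation}
and $\tau_R(u)\to0$. Gluing two copies of $u^R$, we obtain configurations on $(0,l)$ which converge to $u$ and have energy at most $e(l)+2\cG(u)+o(1)$. Hence $\limsup(m_l-e(l))\le B$, and $B$ is finite by Proposition \ref{prop:apriori}(iii). The same proposition, with $Z=B+1$, gives $K_0$ such that standard minimizers of $E^l$ are $K_0$-regular. Applied to the glued configurations, it shows that so are the elements of $\cM$.

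Now let $u$ be $K$-regular with $l<\infty$, and set $z:=E^l(u)-e(l)-B\ge-C$. Since $\cG\ge B/2$, \eqref{cut} gives
\[
\tau_{2R}-z\le\frac C{1+C}(\tau_R-z)+R^{-1/4}.
\]
Iterating from $R=1$ proves \eqref{key}, and hence $m_l-e(l)\to B$. For $u\in\cM$ the same iteration applies with $z=0$. Compactness of $\cM$ follows by semicontinuity.

Finally, let $u_l$ be standard minimizers with $u_l\to u^-$. Along a subsequence, $\check u_l\to u^+$. Apply Lemma \ref{lem:cut}(i) with $u_l^R$, $\check u_l^R$ and $R\to\infty$. By semicontinuity $\cG(u^-)+\cG(u^+)\le B$, so $u^\pm\in\cM$.
\end{proof}

\subsection{Proof of the expansion \eqref{exp}}
From now on $\alpha$ is the exponent corresponding to $K_0$. Let $R:=\lceil(\log l)^{2/\alpha}\rceil$.

\smallskip
\textit{Step 1. Upper bound.} Let $u\in\cM$ and $i\ge r\ge2$. Summing \eqref{osc} over the intervals $[r^{2^\nu},r^{2^{\nu+1}}]\cap[r,i]$ gives $|V_i-V_r|\le Cr^{-\alpha/3}$. So $s(u)$ exists. Given $u^\pm\in\cM$, apply Lemma \ref{lem:glue} to $(u^\pm)^R$, with $2R$ in place of $R$, and use \eqref{GR}. The errors are uniform on $\cM$, and $R^{-\alpha}\le(\log l)^{-2}$. This proves the inequality $\le$ in \eqref{exp}.

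\smallskip
\textit{Step 2. Estimates for minimizers.} Let $u_l$ be a standard minimizer. By Step 1, \eqref{key} and the monotonicity of $\tau_r$,
\begin{equation}\label{taumin}
\tau_r(u_l)\le Cr^{-\alpha}+C/\log l\qquad\text{for }r\le n/2 .
\end{equation}
Summing \eqref{osc} as in Step 1, we get
\begin{equation}\label{phase}
|V_i-V_r|\le Cr^{-\alpha/3}+C\sqrt{\log i/\log l}\qquad\text{for }2\le r\le i\le n/2+1 .
\end{equation}

\smallskip
\textit{Step 3. Lower bound.} It is enough to argue along subsequences with $u_l\to u^-\in\cM$ and $\check u_l\to u^+\in\cM$. By \eqref{phase}, $V_R\to s(u^-)$ and $\check V_R\to s(u^+)$. Let $I:=[R,n+1-R]$ and $\sigma:=V_{n+1-R}-V_R$. Then $\cD_I\le C/\log l$, so $\sigma$ is bounded by \eqref{osc}. By \eqref{match},
\[
|\sigma|\ge\dist(l-2\beta\log l,\Sigma)-o(1).
\]
Let $\tilde V$ be the extension of $V|_I$ by its two end values. By Lemma \ref{lem:log}(i),
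\[
\langle\tilde V,\xi\rangle=\sum_{k=R}^{n-R}\Theta_kv_k=\frac{4\pi^2}3\sigma+o(1).
\]
Only the pairs with $i<R<j$ and their mirror images contribute to $\langle\tilde V,\xi\rangle-\langle V,\xi\rangle_I$. By \eqref{osc} and \eqref{xi}, this difference is $O(\log^3R/\sqrt{\log l})=o(1)$. Thus \eqref{quad} and the Cauchy-Schwarz inequality give
\[
\cD_I=\big(\tfrac12+o(1)\big)\langle V,V\rangle_I\ge\big(\tfrac12+o(1)\big)\frac{\langle V,\xi\rangle_I^2}{\langle\xi,\xi\rangle}=\frac{\pi^2\sigma^2+o(1)}{3\log l}.
\]
Since $\tau_R\ge\cD_I$, \eqref{key} yields the inequality $\ge$ in \eqref{exp}.\qed

\subsection{Proof that $\cM$ is finite}
Fix $u\in\cM$; here constants may depend on $u$. Moving finitely many cores changes $u$ into $u+w$, where $w$ has bounded support. Apply \eqref{split} to both configurations on $(0,x_n+\frac\theta2)$, subtract, and let $n\to\infty$. The remainders $\varrho$ and the difference of the boundary energies at the right end tend to $0$, by \eqref{pi} and \eqref{reg}. By dominated convergence,
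\begin{equation}\label{var}
\cG(u+w)-\cG(u)=4\int_0^\infty wP\,ds+E(w;(0,\infty)),\qquad P(s):=\mathrm{p.v.}\int_0^\infty\frac{u(s)-u(t)}{(s-t)^2}\,dt .
\end{equation}
In particular, as in \cite{DPS}, an admissible shift by $t$ of one core $J$ changes $\cG$ by $\frac{4t}\theta\int_JP+o(t)$. Here and below, cores are intersected with $(0,\infty)$.

\smallskip
\textit{Step 1. No two cores touch.} Otherwise, consider a maximal run of adjacent cores; it is finite because $v_k\to0$. For $s$ inside the run, $u'(s)=-\Lambda\le u'$, and so
\begin{align*}
P'(s)&=\int_0^\infty\frac{u'(s)-u'(t)}{(s-t)^2}\,dt+\frac{u(s)-u(0)}{s^2}\\
&\le\int_0^s\frac{u'(s)-u'(t)}{s^2}\,dt+\frac{u(s)-u(0)}{s^2}=-\frac\Lambda s<0 .
\end{align*}
The first core of the run can move left, and the last can move right. Hence the mean of $P$ is nonpositive on the first and nonnegative on the last, a contradiction.

\smallskip
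\textit{Step 2. The origin lies in the interior of a core.} Otherwise, let $a$ be the slope of $u$ on some interval $(0,s_0)$. We can extend $u$ admissibly a little to the left of $0$ with the other slope $a'$. For small $|t|$, the configuration $u(\cdot-t)$ has the same $\f_{ij}$ as $u$. Therefore
\[
\frac d{dt}\cG(u(\cdot-t))=Q(t)-c_\infty,\qquad Q(t):=2\int_{-t}^\infty\frac{|u(s)-u(-t)|^2}{(s+t)^2}\,ds .
\]
The function $Q$ is continuous, and $Q(0)=c_\infty$ by minimality. For $t>0$ and $0<s<s_0$, the difference quotient in $Q$ equals $a+(a'-a)\frac t{s+t}$. Hence
\[
Q(t)=c_\infty+4a(a'-a)\,t\log(1/t)+O(t).
\]
Since $a(a'-a)<0$, this contradicts minimality.

Being standard, each $u\in\cM$ thus has exactly two unlabelled dislocations $x_{-1}<x_0$, and $|x_{-1}|<\frac\theta2$.

\smallskip
\textit{Step 3. Analyticity.} Let $\cZ$ be the Hilbert space of sequences $(z_i)_{i\ge-1}$ with
\[
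\|z\|^2:=|z_{-1}|^2+\sum_{i<j}|z_{ij}|^2h^{-2}<\infty .
\]
As in Lemma \ref{lem:osc}, $|z_{ij}|\le C\|z\|\sqrt{\log(1+h)}$. Finitely supported sequences are dense: truncate the values of $z$, and then multiply by the cutoff which is affine in $\log i$ between $R$ and $R^2$, whose squared seminorm is $O(1/\log R)$.

Let $F(z)$ be the value of $\cG$ when each $x_i$ is replaced by $x_i+z_i$. We claim that $F$ extends to a bounded holomorphic function on a small ball of the complexification of $\cZ$. By Step 1, $x_j-x_i+\theta\zeta\ge h/C$. So each term of $\cD$ is holomorphic and bounded by $C(V_{ij}^2+|z_{ij}|^2)h^{-2}$. Each term $p_i$ is holomorphic and $O(i^{-2}\log^3i)$. The term $\sum T_kv_k$ is affine and continuous.

For $Y$, split the integral according to the intervals on which $u$ is affine, and parametrize each interval affinely. By Steps 1 and 2, their lengths $\ell_\nu$ are affine in $z$ and satisfy $\operatorname{Re}\ell_\nu\ge|\ell_\nu|/2\ge1/C$. For $s<t$, the difference quotient of $u$ has the form $\sum c_\nu a_\nu\ell_\nu/\sum c_\nu\ell_\nu$, with $c_\nu\ge0$ and $a_\nu\in\{1,-\Lambda\}$. It is thus holomorphic and bounded, and it is $O(\log j/j)$ for $t$ near $x_j$. This proves the claim.

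The series for $\cB$ converges uniformly on the ball, and each of its terms depends on finitely many variables. By the Cauchy estimates, its Hessian is compact. The Hessian of $\cD$ dominates a positive multiple of $\|z\|^2$, up to a compact form. Hence the Hessian $H$ of $F$ at $0$ is the sum of a coercive and a compact form.

\smallskip
\textit{Step 4. Nondegeneracy.} By minimality, $H\ge0$. Let $J_i$ be the $i$-th core. By \eqref{var}, the entries of $H$ with $i\ne j$ are
\[
H^{ij}=-\frac4{\theta^2}\int_{J_i}\int_{J_j}\frac{ds\,dt}{(s-t)^2}<0 .
\]
Hence $H(|z|,|z|)\le H(z,z)$ for finitely supported $z$. The same holds for all $z$, by density and weak lower semicontinuity. If $H(z,z)=0$ and $z_{-1}=0$, then $|z|$ lies in the kernel of $H$. This gives $\sum_{j\ge0}H^{-1,j}|z_j|=0$, so $z=0$. By Step 3, $H$ is therefore coercive on $\{z_{-1}=0\}$. By the analytic implicit function theorem, all critical points of $F$ near $0$ lie on an analytic curve $z(t)$ with $z_{-1}(t)=t$.

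\smallskip
\textit{Step 5. Conclusion.} Suppose that $\cM$ is infinite. Its accumulation points form a nonempty compact set; choose among them $u$ with the largest $x_{-1}$. Since $\tau_R\le CR^{-\alpha}$ on $\cM$, convergence in $\cM$ implies convergence of the displacements in $\cZ$. So $F(z(t))=B/2$ along a sequence $0\ne t\to0$, and by analyticity for all small $t$. The configurations with small $t>0$ are then accumulation points of $\cM$ with a larger $x_{-1}$. This contradiction completes the proof of Theorem \ref{thm:min}.\qed

\section{$\Gamma$-convergence}

Let $L^2_0$ be the space of functions in $L^2(0,1)$ with zero mean. Given $a_l>0$, define on $L^2_0$
\[
G^l(w):=\begin{cases}\dfrac{E^l(u)-m_l}{a_l^2}&\text{if }w=\dfrac{u(l\,\cdot)}{a_l}\text{ with }u\in\cU_l,\\[2mm]+\infty&\text{otherwise.}\end{cases}
\]
Recall that $w_*(z)=\beta\log\frac z{1-z}$, and write $\norh w^2:=E(w;(0,1))\in[0,+\infty]$.

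\begin{theorem}[$\Gamma$-convergence at all scales]\label{thm:gamma}
Let $a_l\to a\in(0,+\infty]$ and $a_l/l\to0$. Then $G^l$ $\Gamma$-converges, with respect to weak convergence in $L^2_0$, to
\[
G(w):=\norh{w-w_*/a}^2,
\]
where $w_*/\infty:=0$. Sequences with bounded $G^l$ are bounded in $L^2$, and they are strongly precompact if $a=+\infty$.
\end{theorem}

\begin{remark}
For $a_l=\sqrt l$, the functional of \cite{FPS} is $m_l/l+G^l$, and its sublevels are bounded in $H^{1/2}$ up to constants. So we recover \cite[Theorem 3.1]{FPS}. The range of $a_l$ cannot be enlarged. If $a_l=l$, limits are subject to the constraint $-\Lambda\le w'\le1$. If $a_l\to0$, no admissible sequence is bounded in $L^2$, because $u$ is Lipschitz and oscillates by at least $1-\theta$ on every interval of length $3$.
\end{remark}

\begin{lemma}\label{lem:comp}
Let $W_l\in L^2_0$ and $M<\infty$. Assume that, for every $\e>0$,
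\[
\limsup_{l\to\infty}\iint_{|z-z'|>\e}\frac{|W_l(z)-W_l(z')|^2}{|z-z'|^2}\,dz\,dz'\le M .
\]
Then $W_l$ is precompact in $L^2$, and each limit $W$ satisfies $\norh W^2\le M$.
\end{lemma}

\begin{proof}
Divide $(0,1)$ into $q\ge4$ equal intervals. Each of them, $J$, is at distance $1/q$ from another one, $J'$. The squared $L^2(J)$ distance of $W_l$ from its mean on $J'$ is at most $9/q$ times the above integral over $J\times J'$. So, for large $l$, $W_l$ is within $C/\sqrt q$ of a step function with $q$ steps. For $q=4$, using all nonadjacent pairs, we also see that $W_l$ is bounded. This gives precompactness, and Fatou's lemma gives the last claim.
\end{proof}

\begin{lemma}\label{lem:euler}
Let $u_l$ be configurations on $(0,l)$ such that $\cD$, $y$ and $\check y$ are bounded by a power of $\log l$. Then, up to additive constants, $u_l(lz)-V_{\lceil nz\rceil}\rightharpoonup w_*(z)$ in $L^2(0,1)$.
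\end{lemma}

\begin{proof}
Let $\hat u$ interpolate $u_l$ linearly between the points $x_i$, and be constant outside $(x_1,x_n)$. By \eqref{osc} there is a power $\ell$ of $\log l$ that bounds $y$, $\check y$, the spacings, $|lz-x_{\lceil nz\rceil}|$ and $\int|\hat u'|^2$. On each $(x_i,x_{i+1})$, the function $u_l-\hat u$ is bounded by $1$ and odd about the midpoint. On the two end intervals it is $O(\ell)$. So $(u_l-\hat u)(l\,\cdot)\rightharpoonup0$. Moreover
\[
\int_0^1|\hat u(lz)-\hat u(x_{\lceil nz\rceil})|^2\,dz\le\frac{2\ell^2}l\int|\hat u'|^2\to0 .
\]
Finally, $\hat u(x_i)=V_i+\beta\xi_i$ up to a constant, and $\beta(\xi_{\lceil nz\rceil}-\log N)\to w_*$ in $L^2$.
\end{proof}

\subsection{Proof of compactness and of the $\Gamma$-liminf inequality}
Let $w_l=u_l(l\,\cdot)/a_l$. Passing to a subsequence, we may assume that $G^l(w_l)\to M<\infty$ and that one of the following cases holds.

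\smallskip
\textit{Case 1: $a_l\ge\log^2l$.} Following \cite{FPS}, divide $(0,l)$ into $q$ equal intervals, with $q\ge1/\e$ fixed. By Theorem \ref{thm:min}, their energies add up to at least $qm_{l/q}\ge m_l-C_q\log l$. So the interaction between different intervals is at most $a_l^2(M+o(1))$. Lemma \ref{lem:comp}, applied to $w_l$, gives both claims.

\smallskip
\textit{Case 2: $a_l\le\log^2l$.} If $a=\infty$, use a standard labelling of the restriction given by Proposition \ref{prop:apriori}(ii). By that proposition $l-|I|\le Ca_l^2$ and $\cD\le a_l^2(M+o(1))$. If $a<\infty$, use a standard labelling of $u_l$. It is $K$-regular for some $K$, and \eqref{key} gives $\tau_R\le a_l^2(M+o(1))$ for $R=\lfloor n^{1/4}\rfloor$. In both situations Lemma \ref{lem:euler} applies, and
\[
\sum_{j-i\ge\sqrt n}D_{ij}(V_{ij})\le a_l^2(M+o(1)).
\]
For these pairs $|V_{ij}|+\xi_{ij}=o(h)$, by \eqref{osc} and \eqref{xi}. Hence $D_{ij}(V_{ij})=(2+o(1))V_{ij}^2/h^2$ by \eqref{quad}. So Lemma \ref{lem:comp} applies to
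\[
W_l(z):=\big(V_{\lceil nz\rceil}-V_{[1,n]}\big)/a_l .
\]
Along a subsequence, $W_l\to W$ with $\norh W^2\le M$. By Lemma \ref{lem:euler}, $a_l(w_l-W_l)\rightharpoonup w_*$. Hence $w_l\rightharpoonup W+w_*/a$, and the convergence is strong if $a=\infty$.\qed

\subsection{Proof of the $\Gamma$-limsup inequality}
The space $C_c^\infty(0,1)$ is dense in $H^{1/2}(0,1)$ \cite[Chapter 1, Theorem 11.1]{LM}. By the boundedness just proved and a diagonal argument, it is enough to treat $w=w_*/a+\psi-\int_0^1\psi$ with $\psi\in C_c^\infty(0,1)$. Let $\psi$ be supported in $(2\e,1-2\e)$.

Take a standard minimizer $u_l$, and let $\tilde u_l$ be obtained by moving $x_i$ to $x_i+z_i$, where $z_i:=a_l\psi(i/n)$. Then $|z_{ij}|\le Ca_lh/n=o(h)$. If $z_{ij}\ne0$, then also $\f_{ij}=o(h)$ uniformly: use \eqref{taumin} for $h\le\e n$, and \eqref{reg} otherwise. In particular $\tilde u_l$ is admissible. In \eqref{split}, only three kinds of terms change.

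The linear term changes by $O(a_ln^{-3/4})$. The boundary energies change by $O((a_l+\log l)^3/l)$, in view of \eqref{pi} and \eqref{reg}. Both changes are $o(a_l^2)$. Finally, by \eqref{quad},
\[
\cD(\tilde u_l)-\cD(u_l)=\sum_{i<j}D_{ij}'(V_{ij})z_{ij}+\big(\tfrac12+o(1)\big)\langle z,z\rangle .
\]
By \eqref{omega} and \eqref{taumin}, the first sum is $O(a_l\tau_{\lfloor\e n\rfloor}^{1/2})=o(a_l)$. The second term is a Riemann sum, equal to $a_l^2(\norh\psi^2+o(1))$. So $(E^l(\tilde u_l)-m_l)/a_l^2\to G(w)$.

It remains to see that $\tilde u_l(l\,\cdot)/a_l\rightharpoonup w$, up to constants. If $a_l\ge\log^2l$, the convergence is uniform, since $\tilde u_l(x_i+z_i)=z_i+O(\log l)$ up to a constant, the spacings are bounded, and $(x_i+z_i)/l-i/n\to0$ uniformly. If $a_l\le\log^2l$, the argument of Case 2, together with \eqref{taumin}, shows that $V_{\lceil nz\rceil}-V_{[1,n]}\to0$ in $L^2$ for $u_l$. We conclude by applying Lemma \ref{lem:euler} to $\tilde u_l$.\qed

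\section{Asymptotic periodicity of dislocations}

\subsection{Positions and spacings}

\begin{theorem}\label{thm:per}
There are $C,\alpha_0>0$, depending only on $\theta$, such that the following holds for large $l$. If $x_1<\dots<x_n$ are all the dislocations of a minimizer of $E^l$, then
\begin{equation}\label{pos}
|n-l+2\beta\log l|\le C,\qquad\Big|x_i-i-\beta\log\frac{in}{n+1-i}\Big|\le C\quad(1\le i\le n).
\end{equation}
Moreover, for $1\le i<n$ and $d_i=\min\{i,n+1-i\}$,
\begin{equation}\label{gap}
\Big|x_{i+1}-x_i-1-\beta\Big(\frac1i+\frac1{n-i}\Big)\Big|\le\frac C{d_i}\Big(d_i^{-\alpha_0}+\frac1{\sqrt{\log l}}\Big).
\end{equation}
\end{theorem}

\begin{remark}
The function $\theta^2\beta$ vanishes at $\theta=0$ and $\theta=1$. It increases on $(0,\frac16)$ and $(\frac56,1)$, and decreases in between. So $\beta$ has exactly one zero $\theta_*$ in $(0,1)$, numerically about $0.28$. It is positive for $\theta<\theta_*$, which includes the semi-coherent regime $\lambda\ll\Lambda$.

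By \eqref{gap}, the dislocations seen from any $x_i$ with $d_i\to\infty$ converge locally to $\Z$, and for $\theta\ne\theta_*$ the rate $1/d_i$ is sharp. For these $\theta$, comparing \eqref{pos} at $i=1$ and $i\approx n/4,\,3n/4$ shows that $\max_i|x_i-pi-q|\ge C^{-1}\log l$ for all $p,q\in\R$. Also, by \eqref{chain} and \eqref{exp}, the array with period $1$ has energy $m_l+\frac{4\pi^2}3\beta^2\log l+O(1)$.
\end{remark}

The proof uses an interior gradient estimate for $\cA_n$.

\begin{lemma}\label{lem:lin}
Let $V\in\R^n$, let $r$ be an integer with $2\le r\le d_k/4$, and let $I:=[k-r,k+r]$. Then
\[
|v_k|\le C\log r\,\max_I|\cA_nV|+C\sum_{j=1}^n\frac{|V_j-V_I|}{r^2+(j-k)^2}+C\frac r{d_k}\max_I|v| .
\]
\end{lemma}

\begin{proof}
Let $\cA$ be the operator with kernel $\kappa_h$ on all of $\Z$. Its symbol is
\[
S(t)=2\sum_{h\ge1}\kappa_h(1-\cos ht)\ge2t(2\pi-t),\qquad t\in[0,2\pi].
\]
The kernel has an expansion in even powers of $1/h$, and each $\sum_hh^{-2m}\cos ht$ is a polynomial on $[0,2\pi]$. So $S$ is smooth on this closed interval, and its only zeros are simple zeros at the endpoints. Let
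\[
g_j:=\frac1{2\pi}\int_0^{2\pi}\frac{\mathrm e^{-\mathrm it}-1}{S(t)}\,\mathrm e^{\mathrm ijt}\,dt .
\]
Then $\cA g=\delta_1-\delta_0$, and integration by parts gives $g_j=c'j^{-1}+c''j^{-2}+O(|j|^{-3})$.

Let $\chi\in C_c^\infty(-1,1)$ be even and equal to $1$ on $[-\frac12,\frac12]$, and let $g^r_j:=\chi(j/r)g_j$. Then
\[
\sum|g^r_j|\le C\log r,\qquad\Big|\sum g^r_j\Big|\le C,\qquad\sum|jg^r_j|\le Cr .
\]
We claim that $f:=\cA(g-g^r)$ satisfies $|f_j|\le C/(r^2+j^2)$. For $|j|>2r$ we have $f_j=\sum_i\kappa_{|j-i|}g^r_i$, and the claim follows from the last two bounds. For $|j|\le2r$, note that $g-g^r$ is, up to $O(r^{-3})$, a smooth function of size $O(1/r)$ with second derivative $O(r^{-3})$. Hence $|f_j|\le C\sum_hh^{-2}\min\{h^2r^{-3},r^{-1}\}\le Cr^{-2}$.

Set $W_j:=V_{k+j}-V_I$ if $1\le k+j\le n$, and $W_j:=0$ otherwise. Then
\[
v_k=\sum_jg^r_j(\cA W)_j+\sum_jf_jW_j .
\]
For $|j|\le r$ we have $(\cA W)_j=(\cA_nV)_{k+j}+b_jW_j$, where $b_j:=\sum_{i\notin[1,n]}\kappa_{|k+j-i|}$. Since $b_0\le C/d_k$ and $|b_j-b_0|\le C|j|/d_k^2$,
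\[
|b_0W_0|\le C\frac r{d_k}\max_I|v|,\qquad|b_jW_j-b_0W_0|\le C\frac{|j|}{d_k}\max_I|v| .
\]
The three bounds on $g^r$ now give the result.
\end{proof}

\subsection{Proof of Theorem \ref{thm:per}}
We use a standard labelling. This shifts the indices by at most $2$, which, like the presence of $k_0$ in $\xi$, only affects the constants.

\smallskip
\textit{Step 1. Positions.} By \eqref{phase}, $V_i$ and $\check V_i$ are bounded for $i\le n/2+1$. Then \eqref{match}, at a middle index, shows that $l-n-2\beta\log N$ is bounded. Using \eqref{match} again, all the $V_i$ are bounded. This is \eqref{pos}.

\smallskip
\textit{Step 2. The Euler-Lagrange equation.} Set
\[
M(R):=\max_{d_k\ge R}|v_k|,\qquad\eta(R):=R^{-\alpha/4}+(\log l)^{-1/2},
\]
with $M(R)=0$ if there is no such $k$. By \eqref{taumin}, $M(R)\le C\eta(R)$. So there is $R_*$ such that the cores with $d_i\ge R_*$ can move in both directions. We differentiate \eqref{chain} with respect to such an $x_i$. By \eqref{pi} and \eqref{reg}, the boundary energies contribute $O(d_i^{-2}\log^2d_i)$. With \eqref{omega} and Lemma \ref{lem:log}(iv), we obtain
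\begin{equation}\label{EL}
|(\cA_nV)_i|\le Cd_i^{-7/4}+C\sum_{j\ne i}V_{ij}^2h^{-3}.
\end{equation}

\smallskip
\textit{Step 3. A recursive inequality.} Let $R\ge R_*$, $2\le r\le R/2$, $d_k\ge2R$ and $I=[k-r,k+r]$. In \eqref{EL}, use $|V_{ij}|\le M(R)h$ for $h\le r$, and \eqref{osc} for $h>r$. This gives
\[
\max_I|\cA_nV|\le CM(R)^2\log r+Cr^{-7/4}.
\]
Next we bound the sum in Lemma \ref{lem:lin}. Let $\rho:=\lceil\sqrt R\,\rceil$. By \eqref{osc}, the indices with $d_j<\rho$ contribute $O(R^{-5/4})$. The others are covered by the nested intervals
\[
I_\nu:=[k-2^\nu r,k+2^\nu r]\cap[\rho,n+1-\rho],\qquad|I_{\nu+1}|\le2|I_\nu| .
\]
By \eqref{bmo} and \eqref{taumin}, the mean oscillation of $V$ on each $I_\nu$ is at most $C\eta(R)$. So $\sum_{I_\nu}|V_j-V_I|\le C(\nu+1)2^\nu r\,\eta(R)$, and the whole sum is at most $C\eta(R)/r$. Lemma \ref{lem:lin} now yields
\begin{equation}\label{rec}
M(2R)\le C_1\Big(M(R)\log^2r+\frac rR\Big)M(R)+C_1\frac{\eta(R)}r+C_1r^{-3/2}.
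\end{equation}

\smallskip
\textit{Step 4. Iteration.} Choose $r_0\ge2$ such that $C_1r^{-1/2}\log^2r\le\frac18$ and $3C_1r^{-1/2}\le\frac14$ for $r\ge r_0$. Then choose $R_0\ge\max\{R_*,2r_0,8C_1r_0\}$ such that $M(R_0)\le r_0^{-1/2}$ for all large $l$. Let $r_\nu:=2^\nu r_0$ and $R_\nu:=2^\nu R_0$. By induction, \eqref{rec} gives $M(R_\nu)\le r_\nu^{-1/2}$ and
\[
M(R_{\nu+1})\le\tfrac14M(R_\nu)+C\eta(R_\nu)/R_\nu .
\]
The quantity $\eta(R_\nu)/R_\nu$ decreases at most by the factor $2^{3/2}<4$ at each step. Therefore $M(R)\le C\eta(R)/R$ for all $R\ge1$. Since $x_{k+1}-x_k=1+\beta\xi_{k,k+1}+v_k$, this proves \eqref{gap} with $\alpha_0=\alpha/4$.\qed

\end{document}
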